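\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mv}[1]{\stackrel{#1}{\rightarrow}}
\newcommand{\wmv}[1]{\stackrel{#1}{\Longrightarrow}_\aleph}
\newcommand{\bis}[1]{\mathrel{\underline{\leftrightarrow}}_{#1}}
\newcommand{\cng}[1]{\mathrel{\underline{\leftrightarrow}}^c_{#1}}
\newcommand{\tick}{{\surd}}
\newcommand{\term}{{\downarrow}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\RSP}{\mbox{\rm RSP}^*}

\title{Axiomatizing General Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
General iteration is the Kleene star with no restriction on its body.
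For flat iteration, where the body is a sum of actions, van Glabbeek
axiomatized strong, branching, $\eta$-, delay and weak bisimulation
congruence. For general iteration, completeness theorems were, to our
knowledge, available for strong congruence only. We obtain two
results for closed terms with the silent step $\tau$.
\begin{enumerate}
\item Milner's axioms for regular expressions, together with the three
$\tau$-laws and two equations for $\tau$-loops, are complete for weak
congruence over all regular expressions. Omitting the third $\tau$-law
gives a complete axiomatization of delay congruence.
\item For the original binary Kleene star, with deadlock and $\tau$,
all five congruences are completely axiomatized.
\end{enumerate}
The only rule beyond equational logic is the fixed point rule for
guarded bodies. Both results follow from one theorem on solving
systems of equations, which also gives a short proof of Grabmayer's
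completeness theorem for strong congruence. Branching and
$\eta$-congruence in the presence of the constant $1$ remain open; we
show that there $\tau$-cycles cannot be eliminated.
\end{abstract}

\section{Introduction}

The axiomatization of the Kleene star in bisimulation semantics has
been pursued along two lines.

The first insists on finitely many equations and restricts the
language. In \cite{FZ94} the laws of \cite{BBP94} for the binary star
$P^*Q$ are proved complete for strong bisimilarity, in a language
without the constants $0$ (deadlock) and $1$ (termination).
\cite{Sew94} shows that no finite set of equations suffices once $0$
is added. Finite axiomatizations are regained by limiting the body
$P$: to one action in \cite{Fok94,AFGI96}, and to a sum of actions in
van Glabbeek's paper on \emph{flat iteration} \cite{vG97}. The last
two papers include the silent step $\tau$, and cover branching,
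$\eta$-, delay and weak congruence. See \cite{BFP01} for a survey.

The second line leaves the star unrestricted and admits a fixed point
rule, going back to \cite{Sal66}. Milner \cite{Mil84} proposed such a
system for regular expressions modulo strong bisimilarity and asked
whether it is complete. Grabmayer and Fokkink \cite{GF20} answered
this for the binary star with $0$; further proofs and generalizations
are in \cite{SRS21,vH21,ZL23,KS25}. Grabmayer \cite{Gra22} gave a
positive answer for all regular expressions, by an intricate graph
transformation called crystallization. None of these theorems
abstracts from $\tau$.

The available techniques for $\tau$ do not bridge this gap. The
completeness proofs for general recursion \cite{BK88,Mil89,vG93} pass
through systems of equations that a star cannot express. The proofs in
\cite{AFGI96,vG97} saturate terms with redundant transitions. Applied
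to a longer body, as in $(a\cdot b)^*\cdot\tau\cdot c$, saturation
gives the loop a second exit, and again leads outside the language.

\paragraph{Results}
This paper extends the completeness theorems of \cite{vG97} from flat
to general iteration, and those of \cite{GF20,Gra22} from strong to
$\tau$-abstracting congruences.
\begin{enumerate}
\item Over \emph{all} regular expressions, weak and delay congruence
are axiomatized by Milner's system and finitely many further equation
schemes (Thm.~\ref{thm:main}).
\item Over the binary star with $0$ and $\tau$, all five congruences
of \cite{vG97} are axiomatized (Thm.~\ref{thm:binary}).
\end{enumerate}
Stars may be nested and may contain $\tau$-cycles. Unlike
\cite{vG97}, we treat closed terms only, and we use the fixed point
rule. For strong congruence finitely many equations cannot replace
that rule \cite{Sew94}, and \cite{vG97} notes that the argument adapts
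to weak and branching congruence. We do not settle branching and
$\eta$-congruence over regular expressions that contain $1$.

As in \cite{GF20}, we solve the equations of a bisimulation quotient
and pull the solution back. Our \emph{frames} play the role of the
LLEE-witnesses of that paper, but they mention states only. Therefore
they survive both quotienting and saturation, even when the resulting
graph is not that of any expression. The case of two overlapping loops
in Propn.~\ref{prop:closed} is the counterpart of the twin-crystals of
\cite{Gra22}, and cutting a loop at the states where its body may end
resembles the cuts of \cite{BW98}. No earlier completeness theorem is
used. In particular, the case of strong congruence in
Thm.~\ref{thm:main} is a new proof of Grabmayer's theorem.

\paragraph{Outline of the paper}
Section~\ref{sec:syntax} defines the languages and the congruences,
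and Section~\ref{sec:axioms} the axiom systems.
Section~\ref{sec:completeness} proves completeness for regular
expressions. Section~\ref{sec:binary} obtains the results for the
binary star from the same lemmas. Section~\ref{sec:open} explains an
obstacle in the remaining cases.

\section{Regular Expressions with Silent Steps}\label{sec:syntax}

Let $A$ be a set of visible actions and $A_\tau=A\cup\{\tau\}$. The
letters $a,b$ range over $A$, $\alpha$ over $A_\tau$, and $\xi$ over
$A_\tau\cup\{\tick\}$. The \emph{regular expressions} and the
\emph{$1$-free expressions} are given, respectively, by
\begin{align*}
P &::= 0 \mid 1 \mid \alpha \mid P+P \mid P\cdot P \mid P^*, \\
P &::= 0 \mid \alpha \mid P+P \mid P\cdot P \mid P^*P .
\end{align*}
Reading $P^*Q$ as $P^*\cdot Q$ makes the second language part of the
first. Closed terms with flat iteration are $1$-free. We identify
expressions up to associativity of $\cdot$ and the unit laws for $1$.

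Fig.~\ref{fig:sos} defines transitions and the termination predicate
$\term$. We also write $P\mv{\tick}0$ for $P\term$. A
\emph{derivative} of $P$ is an expression reached from $P$ by zero or
more transitions with labels in $A_\tau$; there are finitely many. A
$1$-free expression does not satisfy $\term$, and each of its
derivatives is $1$-free or equal to $1$.

\begin{figure}[htb]
\[
1\term \qquad P^*\term \qquad
\frac{P\term}{(P+Q)\term}\qquad \frac{Q\term}{(P+Q)\term}\qquad
\frac{P\term\quad Q\term}{(P\cdot Q)\term}
\]
\[
\alpha\mv{\alpha}1\qquad
\frac{P\mv{\alpha}P'}{P+Q\mv{\alpha}P'}\qquad
\frac{Q\mv{\alpha}Q'}{P+Q\mv{\alpha}Q'}
\]
\[
\frac{P\mv{\alpha}P'}{P\cdot Q\mv{\alpha}P'\cdot Q}\qquad
\frac{P\term\quad Q\mv{\alpha}Q'}{P\cdot Q\mv{\alpha}Q'}\qquad
\frac{P\mv{\alpha}P'}{P^*\mv{\alpha}P'\cdot P^*}
\]
\caption{Transition rules}\label{fig:sos}
\end{figure}

Write $\Rightarrow$ for a possibly empty sequence of $\tau$-steps, and
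$P\mv{(\xi)}Q$ if either $P\mv{\xi}Q$, or $\xi=\tau$ and $P=Q$.

\begin{definition}
A symmetric relation $\mathcal R$ is a \emph{weak bisimulation} if
whenever $P\mathcal RQ$ and $P\mv{\xi}P'$, there is a path
$Q\Rightarrow Q_1\mv{(\xi)}Q_2\Rightarrow Q'$ with $P'\mathcal RQ'$.
For a \emph{delay} bisimulation one also requires $Q_2=Q'$, for an
\emph{$\eta$-}bisimulation $P\mathcal RQ_1$, and for a
\emph{branching} bisimulation both. For a \emph{strong} bisimulation
the path must be a single transition $Q\mv{\xi}Q'$. The largest such
relations are written $\bis{\aleph}$, with
$\aleph\in\{w,d,\eta,b,s\}$.
\end{definition}

\begin{definition}\label{def:congruence}
Let $\wmv{\xi}$ stand for
\[
\mv{\xi}\ \ (\aleph=s,b),\qquad
\mv{\xi}\Rightarrow\ \ (\aleph=\eta),\qquad
\Rightarrow\mv{\xi}\ \ (\aleph=d),\qquad
\Rightarrow\mv{\xi}\Rightarrow\ \ (\aleph=w).
\]
Then $P\cng{\aleph}Q$ holds if for each $P\mv{\xi}P'$ there is a
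$Q\wmv{\xi}Q'$ with $P'\bis{\aleph}Q'$, and symmetrically.
\end{definition}

Each $\bis{\aleph}$ is an equivalence, and each $\cng{\aleph}$ is a
congruence for all the operators; see \cite{FGW12,FG17}. Strong
congruence treats $\tau$ like any other action. So \emph{for $\aleph=s$
we regard $\tau$ as renamed into a visible action.}

\begin{lemma}[Stuttering, cf.\ \cite{GW96}]\label{lem:stutter}
If $P\Rightarrow R\Rightarrow Q$ and $P\bis{\aleph}Q$, then
$R\bis{\aleph}P$.
\end{lemma}
\begin{proof}
Adding $(R,P)$ and $(P,R)$ to $\bis{\aleph}$ gives an
$\aleph$-bisimulation.
\end{proof}

\begin{definition}
$P$ is \emph{silent} if $P\Rightarrow P'$ for some $P'$ with
$P'\term$, and \emph{guarded} otherwise. It is \emph{convergent} if
the body of every star in it is guarded.
\end{definition}

Silence is a syntactic property: $1$, $\tau$ and $P^*$ are silent, $0$
and $a$ are not, a sum is silent iff one of its summands is, and a
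product iff both factors are. Derivatives of convergent expressions
are convergent. By structural induction, a convergent expression has
no infinite $\tau$-path.

\section{Axiom Systems}\label{sec:axioms}

Table~\ref{tab:milner} contains Milner's system $\E_s$ \cite{Mil84},
and Table~\ref{tab:extra} the further axioms. For regular expressions
put
\[
\E_d=\E_s+\mbox{T1, T2, L1, L2},\qquad \E_w=\E_d+\mbox{T3}.
\]
For $1$-free expressions let $\B_s$ consist of A1--7, S3, S4 and
$\RSP$; this is the system of \cite{GF20}. Put
\[
\B_b=\B_s+\mbox{T1, B, L3, L4},\qquad \B_\eta=\B_b+\mbox{T3},
\]
\[
\B_d=\B_b+\mbox{T2},\qquad \B_w=\B_d+\mbox{T3}.
\]
In $\B_\aleph$ the variables range over $1$-free expressions only. All
these systems are finite when $A$ is.

\begin{table}[htb]
\[
\begin{array}{|ll@{\qquad}ll|}
\hline
\mbox{A1} & x+y=y+x & \mbox{A5} & (x+y)\cdot z=x\cdot z+y\cdot z\\
\mbox{A2} & (x+y)+z=x+(y+z) & \mbox{A6} & 0\cdot x=0\\
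\mbox{A3} & x+x=x & \mbox{A7} & (x\cdot y)\cdot z=x\cdot(y\cdot z)\\
\mbox{A4} & x+0=x & \mbox{A8} & 1\cdot x=x=x\cdot 1\\
\mbox{S1} & x^*=x\cdot x^*+1 & \mbox{S2} & (1+x)^*=x^*\\[1ex]
\RSP & \multicolumn{3}{l|}{\mbox{from } x=y\cdot x+z
  \mbox{ infer } x=y^*\cdot z, \mbox{ provided $y$ is guarded}}\\
\hline
\end{array}
\]
\caption{The axiom system $\E_s$}\label{tab:milner}
\end{table}

\begin{table}[htb]
\[
\begin{array}{|lrcl|}
\hline
\mbox{T1} & \alpha\cdot\tau &=& \alpha\\
\mbox{T2} & \tau\cdot x &=& \tau\cdot x+x\\
\mbox{T3} & \alpha\cdot(x+\tau\cdot y) &=&
            \alpha\cdot(x+\tau\cdot y)+\alpha\cdot y\\
\mbox{B}  & \alpha\cdot(\tau\cdot(x+y)+x) &=& \alpha\cdot(x+y)\\[1ex]
\mbox{L1} & (\tau+x)^* &=& \tau\cdot(x\cdot\tau)^*\\
\mbox{L2} & (\tau\cdot(1+x)+y)^* &=& (\tau+x+y)^*\\[1ex]
\mbox{S3} & x^*y &=& x\cdot(x^*y)+y\\
\mbox{S4} & (x^*y)\cdot z &=& x^*(y\cdot z)\\
\mbox{L3} & w\cdot((\tau+y)^*z) &=& w\cdot(y^*z)\\
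\mbox{L4} & w\cdot((\tau\cdot x+y)^*z) &=& w\cdot((x+y)^*z)
            \quad\mbox{if $x$ is silent}\\
\hline
\end{array}
\]
\caption{Further axioms}\label{tab:extra}
\end{table}

T1--3 and B are the usual laws for $\tau$, and B follows from T1 and
T2. The laws L1 and L3 are versions of the fair iteration laws of
\cite{BBP94,vG97}. L2 and L4 transpose to iteration the laws for
unguarded recursion of \cite{Mil89} and \cite{vG93}. In the presence
of T2 or T3 a silent $1$-free $x$ provably equals $x+\tau$. So, except
in $\B_b$, L4 can be replaced by its unconditional instance with
$x+\tau$ for $x$.

\begin{proposition}\label{prop:sound}
The systems $\E_\aleph$ and $\B_\aleph$ are sound for $\cng{\aleph}$.
\end{proposition}
\begin{proof}
Only L1--4 and $\RSP$ need comment. In each of L1--4 let $P$ and $Q$ be
the iterations on the left and on the right. Let $R$ range over all
expressions for L1 and L2, and over $1$ and the $1$-free expressions
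for L3 and L4. Take the reflexive and symmetric closure of
\[
\begin{array}{ll}
\mbox{L1:}\ \{(R\cdot P,R\cdot\tau\cdot Q)\}\cup\{(P,Q)\}, &
\mbox{L2:}\ \{(R\cdot P,R\cdot Q)\}\cup\{((1+x)\cdot P,Q)\},\\
\mbox{L3:}\ \{(R\cdot P,R\cdot Q)\}, &
\mbox{L4:}\ \{(R\cdot P,R\cdot Q)\}\cup\{(x\cdot P,Q)\}.
\end{array}
\]
Inspection of the transitions shows that the first two are delay
bisimulations, that the last two are branching bisimulations, and that
the two sides of each law satisfy Def.~\ref{def:congruence}. For L4
one uses $x\cdot P\Rightarrow P$.

For $\RSP$ we use approximation induction, as in \cite{BBK87}. Let
$C(x)=R\cdot x+Q$ with $R$ guarded, and suppose $P\cng{\aleph}C(P)$.
The expression $P'=R^*\cdot Q$ also satisfies $P'\cng{\aleph}C(P')$.
Write $S|n$ for the process $S$ stopped after $n$ steps with labels
other than $\tau$. This operation preserves $\bis{\aleph}$ and
$\cng{\aleph}$. Every terminating run of $R$ contains a visible
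action, so $C^n(P)|n$ and $C^n(P')|n$ are strongly bisimilar. Hence
$P|n\cng{\aleph}P'|n$ for all $n$. Now relate $S$ and $S'$ if
$S|n\bis{\aleph}S'|n$ for all $n$. A transition of $S$ has only
finitely many candidate answers $(Q_1,Q_2,Q')$. One of them works for
infinitely many $n$, and thus for all $n$. So this relation is an
$\aleph$-bisimulation, and the same choice at the roots gives
$P\cng{\aleph}P'$.
\end{proof}

\section{Completeness}\label{sec:completeness}

From now on $=$ between expressions denotes provable equality, and
$x\geq y$ means $x=x+y$. By A5, $x\geq y$ implies
$x\cdot z\geq y\cdot z$. The law T3 says that $x\geq\tau\cdot y$
implies $\alpha\cdot x\geq\alpha\cdot y$. For a condition $\varphi$,
the expression $[\varphi]$ is $1$ if $\varphi$ holds and $0$
otherwise. Empty sums are $0$.

\subsection{Removing $\tau$-cycles}

Structural induction shows that every convergent $P$ satisfies
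\begin{equation}\label{eq:expand}
P=\sum_{P\mv{\alpha}P'}\alpha\cdot P'+[P\term].
\end{equation}

\begin{lemma}\label{lem:convergent}
In $\E_s$, $\E_d$ and $\E_w$, every regular expression is provably
equal to a convergent one.
\end{lemma}
\begin{proof}
By structural induction it suffices to treat $S^*$ with $S$
convergent. In $\E_s$ apply (\ref{eq:expand}) and S2. For $\E_d$ and
$\E_w$ we show, by induction on the length of the longest $\tau$-path
from $S$, that there is a guarded convergent $G$ such that $(S+y)^*$
equals $(G+y)^*$ for all $y$, or $(\tau+G+y)^*$ for all $y$.

Expand $S$ by (\ref{eq:expand}). Remove a summand $1$ by S2, and put
the guarded summands into $G$. Every other summand is $\tau\cdot S'$
with $S'$ silent. Applying (\ref{eq:expand}) and T2 along a
$\tau$-path to termination gives $S'=1+S'$. So L2 replaces this
summand by $\tau+S'$, and the induction hypothesis applies to $S'$.

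Finally take $y=0$ and, if necessary, use L1 to turn $(\tau+G)^*$ into
the convergent expression $\tau\cdot(G\cdot\tau)^*$.
\end{proof}

\subsection{Systems and frames}

A \emph{system} is a set $M$ of \emph{states}, each state $m$ having a
finite set $T(m)$ of \emph{atoms}. An atom is either $\tick$ or a pair
$(\alpha,n)$ with \emph{target} $n\in M$. If $(\tau,n)\in T(m)$ we
speak of a $\tau$-edge from $m$ to $n$. \emph{The $\tau$-edges of a
system are required to form no cycle.}

We use two kinds of system, which differ in an order $\sqsubseteq$ on
atoms. In a \emph{discrete} system $\sqsubseteq$ is equality. In a
\emph{weak} system, $t\sqsubseteq(\alpha,n)$ holds if
\[
t=(\alpha,n),\quad\mbox{or}\quad
t=(\alpha,z)\mbox{ with }(\tau,z)\in T(n),\quad\mbox{or}\quad
\alpha=\tau\mbox{ and }t\in T(n),
\]
only $\tick$ lies below $\tick$, and every $T(m)$ is required to be
downward closed. As there are no $\tau$-cycles, $\sqsubseteq$ is then
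a partial order. Weak systems are used only with $\E_w$. A
\emph{maximal atom of $m$} is a $\sqsubseteq$-maximal element of
$T(m)$.

Write $m\preceq n$ if $T(m)\subseteq T(n)$. For discrete systems we
will only use that $\preceq$ is a preorder which implies this
inclusion; Section~\ref{sec:binary} takes advantage of that.

A \emph{valuation} $\rho$ maps states to expressions. Put
$\rho(\alpha,n)=\alpha\cdot\rho(n)$, $\rho(\tick)=1$ and
$\rho(X)=\sum_{t\in X}\rho(t)$. It \emph{solves} a state $m$ if
$\rho(m)=\rho(T(m))$, and a set of states if it solves each member. By
T2 and T3,
\begin{equation}\label{eq:absorb}
\mbox{if $\rho$ solves $n$ and $t\sqsubseteq(\alpha,n)$, then }
\rho(\alpha,n)\geq\rho(t).
\end{equation}

\begin{definition}
Let $D\subseteq M$ and $v\in M$. An atom $t$ of a state $m$ is
\emph{covered by $(D,v)$} if
\begin{enumerate}
\item[(i)] $t$ has a target in $D$; or
\item[(ii)] $v\preceq m$ and $t\in T(v)$; or
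\item[(iii)] the system is weak, $t=(a,z)$ with $a$ visible,
$(\tau,z)\in T(v)$, and $(a,r)\in T(m)$ for some $r\in D$ with
$v\preceq r$.
\end{enumerate}
\end{definition}

In case (iii), $t$ lies strictly below $(a,r)$. So a maximal atom can
only be covered by (i) or (ii).

\begin{definition}
A \emph{frame} $F=(v;F_1,\dots,F_k)$, $k\geq0$, is a finite ordered
tree labelled with states. The label $v$ of the root is its
\emph{head}, and its \emph{branches} $F_i$ are frames. Write $|F|$ for
the set of labels and $D_i=\{v\}\cup|F_1|\cup\dots\cup|F_i|$. It is
required that every atom of the head of $F_i$ is covered by $(D_i,v)$.

The \emph{truncations} of $F$ are the frames $(v;F_1,\dots,F_i)$. Its
\emph{subframes} are $F$ and the subframes of its branches. The root
is \emph{terminal} in $F$. A node of a branch $F_i$ with head $u$ is
terminal in $F$ if it is terminal in $F_i$ and $v\preceq u$.
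\end{definition}

Think of $v$ as the state to which a loop returns, of the branches as
the parts of its body, listed from last to first, and of terminal
nodes as the places where the body may end. The label $m$ of a
terminal node satisfies $v\preceq m$.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item Let all atoms of $u$ be covered by $(D,v)$, and let
$D'\subseteq D$. Then an atom of $m$ that is covered by $(D',u)$ is
covered by $(D,v)$.
\item Let $F$ be a frame with head $v$, and $p$ a node with label $m$.
Then every atom of $m$ is covered by $(|F|,v)$. If $p$ is not
terminal, clause {\rm(ii)} is not needed.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Clause (i) persists. If (ii) holds, then $u\preceq m$ and
$t\in T(u)$, and whichever clause covers $t$ as an atom of $u$ also
covers it as an atom of $m$. If (iii) holds, consider the atom
$(\tau,z)$ of $u$. Either $z\in D$, which gives (i), or
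$(\tau,z)\in T(v)$ and $v\preceq u\preceq r$, which gives (iii).

2. For the root use (ii). For a node of a branch with head $u$ use
induction and part~1. The proof of part~1 produces (ii) only if (ii)
was given and $v\preceq u$.
\end{proof}

Call a set $Z$ of states \emph{settled} by $\rho_Z$ if every atom of a
state in $Z$ has a target in $Z$, the valuation $\rho_Z$ solves $Z$,
and $\rho_Z(m)=\rho_Z(m)\cdot0$ for all $m\in Z$. The last condition
gives $\rho_Z(m)\cdot c=\rho_Z(m)$ for every $c$. Fix a settled set
$Z$, possibly empty. States outside $Z$ are \emph{live}, and all
valuations are assumed to agree with $\rho_Z$ on $Z$.

\begin{definition}
A frame $F$ with head $v$ is \emph{clean} if every node with a live
label $m\succeq v$ is terminal. It is \emph{closed} if every atom of a
state in $|F|$ has a target in $|F|$.
\end{definition}

By Lem.~\ref{lem:cover}.2, $F$ is closed as soon as all atoms of its
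head have a target in $|F|$.

\begin{lemma}\label{lem:dichotomy}
A frame that is not clean is closed and contains a live state.
\end{lemma}
\begin{proof}
Let $m\succeq v$ be the live label of a node that is not terminal.
Each atom of $m$ is covered by (i) or (iii). The $\tau$-atoms of $v$
are atoms of $m$, so their targets are in $|F|$. Hence the atoms
covered by (iii) have their targets in $|F|$ too. Thus all atoms of
$m$, and with them all atoms of $v$, have a target in $|F|$.
\end{proof}

\subsection{Solving clean frames}

The first lemma rewrites states that are already solved in terms of
the head of a frame in which they occur. The second uses this to solve
new states.

\begin{definition}
Let $F$ be a frame with head $v$, and let $Z\subseteq O\subseteq M$. A
finite downward closed set of atoms $W\supseteq T(v)$ is an \emph{exit
set for $O$ in $F$} if, for every node $p$ with a live label $m\in O$,
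\begin{enumerate}
\item[(a)] if $p$ is terminal, then $W\subseteq T(m)$; and
\item[(b)] if a maximal atom of $m$ has no target in $O$, then it lies
in $W$ and $p$ is terminal.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:old}
For every frame $F$ and $O\supseteq Z$ there are expressions $e_m$
$(m\in|F|\cap O)$ with the following properties.
\begin{enumerate}
\item If $e_m$ is silent, then a possibly empty path of $\tau$-edges
leads from $m$ to a live state in $O$ that labels a terminal node.
\item If $W$ is an exit set for $O$ in $F$ and $\rho$ solves $O$, then
$\rho(m)=e_m\cdot\rho(W)$ for all $m\in|F|\cap O$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=(v;F_1,\dots,F_k)$, and let $T_O(m)$ be the set of maximal
atoms of $m$ with a target in $O$. We define the $e_m$ by induction on
$F$. Put $e_m=\rho_Z(m)\cdot0$ for $m\in Z$, and $e_v=1$ if $v\in O$
is live. Then treat the branches in order. Let $F_i$ have head $u$ and
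expressions $g_m$. Put
\[
G=\sum_{\substack{(\alpha,m)\in T_O(u)\\ m\in|F_i|}}\alpha\cdot g_m,
\qquad
H=\sum_{\substack{(\alpha,m)\in T_O(u)\\ m\in D_{i-1}\setminus|F_i|}}
\alpha\cdot e_m+[v\preceq u],
\]
and let $e_m=g_m\cdot G^*\cdot H$ for those $m\in|F_i|\cap O$ for
which $e_m$ is not yet defined.

1. If this $e_m$ is silent, so are $g_m$ and $H$. By induction a
$\tau$-path leads from $m$ to a live $n\in O$ labelling a terminal
node of $F_i$. If $v\preceq u$, that node is terminal in $F$.
Otherwise $H$ has a silent summand $\tau\cdot e_{m'}$. Then
$(\tau,m')\in T(u)\subseteq T(n)$, and the path continues from $m'$,
which was treated earlier.

It follows that $G$ is guarded. For a silent summand $\tau\cdot g_m$
would give a $\tau$-path from $m$ to some $n\succeq u$, and
$(\tau,m)\in T(n)$ would close a cycle.

2. Put $c=\rho(W)$. Then $c\geq\rho(T_O(v))$, and for every node $p$
with a live label $m\in O$,
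\begin{equation}\label{eq:cut}
\rho(m)=\rho(T_O(m))+[p\mbox{ is terminal}]\cdot c .
\end{equation}
Indeed, the right-hand side sums atoms of $m$, by (a). Conversely,
each atom of $m$ lies below a maximal one. If that has a target in
$O$, apply (\ref{eq:absorb}); if not, apply (b) and the downward
closure of $W$.

We show by induction on $F$ that $\rho(m)=e_m\cdot c$ for \emph{any}
$c\geq\rho(T_O(v))$ satisfying (\ref{eq:cut}). This is clear for
$m\in Z$, and for a live $v\in O$ it is (\ref{eq:cut}) at the root.
For the branch $F_i$ put
\[
c'=\rho(T_O(u))+[v\preceq u]\cdot c .
\]
If a live $m\in O$ labels a terminal node of $F_i$, then
$\rho(m)=\rho(T(m))\geq\rho(T_O(u))$. Hence (\ref{eq:cut}) holds for
$F_i$ and $c'$, and induction gives $\rho(m)=g_m\cdot c'$ on
$|F_i|\cap O$.

An atom $t\in T_O(u)$ whose target is not in $D_i$ is covered by (ii).
So $v\preceq u$ and $t\in T(v)\subseteq T(u)$. It is then maximal in
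$T(v)$ as well, and $c\geq\rho(t)$. Therefore
$c'=G\cdot c'+H\cdot c$. As $G$ is guarded, $\RSP$ gives
$c'=G^*\cdot H\cdot c$, which proves the claim for $F_i$.
\end{proof}

\begin{lemma}\label{lem:new}
Let $F$ be a frame with head $v$, all of whose subframes are clean.
Let $O\supseteq Z$, and let $T(v)$ be an exit set for $O$ in $F$. Then
there are expressions $f_m$ $(m\in|F|\setminus O)$, with $f_m\geq1$
whenever $v\preceq m$, such that the following holds. If $\rho$ solves
$O$, and
\[
\rho(m)=f_m\cdot\rho(T(v))\quad\mbox{for all }m\in|F|\setminus O,
\]
then $\rho$ solves $|F|$.
\end{lemma}
\begin{proof}
By induction on $F=(v;F_1,\dots,F_k)$. For $m\in|F|\cap O$ let $f_m$
be the $e_m$ of Lem.~\ref{lem:old}. If $v\notin O$, put $f_v=1$. Then
treat the branches in order. Let $F_i$ have head $u$, and put
$O'=O\cup D_{i-1}$.

We check that $T(u)$ is an exit set for $O'$ in $F_i$. Condition (a)
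is automatic. Let $p$ be a node of $F_i$ with a live label $m\in O'$,
and $t$ a maximal atom of $m$ without a target in $O'$. If $m\in O$,
then $t\in T(v)$ and $p$ is terminal in $F$, by assumption. If
$m\in D_{i-1}$, then Lem.~\ref{lem:cover}.2 for the truncation before
$F_i$ gives $t\in T(v)$ and $v\preceq m$. So $p$ is again terminal in
$F$, because $F$ is clean. In both cases $p$ is terminal in $F_i$ and
$t\in T(v)\subseteq T(u)$.

Induction thus provides expressions $g_m$ for $m\in|F_i|\setminus O'$.
For these $m$ put $f_m=g_m\cdot G^*\cdot H$, where
\[
G=\sum_{\substack{(\alpha,m)\in T(u)\\ m\in|F_i|\setminus O'}}
\alpha\cdot g_m,\qquad
H=\sum_{\substack{(\alpha,m)\in T(u)\\ m\in D_i\cap O'}}
\alpha\cdot f_m+[v\preceq u].
\]
If $v\preceq m$, cleanness gives $v\preceq u\preceq m$. Then
$g_m\geq1$ and $H\geq1$, so $f_m\geq1$.

Now let $\rho$ be as in the statement, and $c=\rho(T(v))$. By
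Lem.~\ref{lem:old}, $\rho(m)=f_m\cdot c$ for all $m\in|F|$. We show by
induction on $i$ that $\rho$ solves $O\cup D_i$. For $i=0$ this holds
by the choice of $f_v$. For $i>0$ put $c'=G^*\cdot H\cdot c$. Then
$\rho(m)=g_m\cdot c'$ on $|F_i|\setminus O'$, and $\rho$ solves $O'$.
By the property of the $g_m$ it remains to prove $c'=\rho(T(u))$.

Unfolding the star gives
\[
c'=G\cdot c'+H\cdot c
 =\sum_{\substack{(\alpha,m)\in T(u)\\ m\in D_i}}\alpha\cdot\rho(m)
  +[v\preceq u]\cdot c .
\]
This sums atoms of $u$, including all those covered by (i) or (ii).
Let $(a,z)$ be covered by (iii), by means of $r\in D_i$. Then
$\rho(r)\geq c$: if $r\in O'$ because $\rho$ solves $r$, and otherwise
because $f_r\geq1$. Moreover $c\geq\tau\cdot\rho(z)$. So T3 gives
$c'\geq a\cdot\rho(r)\geq a\cdot\rho(z)$.
\end{proof}

\subsection{Solving closed frames}

Lem.~\ref{lem:new} does not apply to frames that are not clean. These
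are closed, and we show that a smallest closed frame splits into two
clean parts whose solutions agree.

\begin{proposition}\label{prop:closed}
Let $M$ be finite, and $Z$ a settled set of maximal cardinality. Then
no closed frame contains a live state.
\end{proposition}
\begin{proof}
Let the \emph{size} of a frame be its number of nodes plus its number
of nodes that have children. Suppose that $F=(v;F_1,\dots,F_k)$ is a
closed frame with a live state, of least size. We will settle
$Z\cup|F|$, which is a contradiction.

If $k=0$, all atoms of $v$ have target $v$, and the value
$(\sum_{(\alpha,v)\in T(v)}\alpha)^*\cdot0$ does this. So let $k>0$.
Put $F^1=(v;F_1,\dots,F_{k-1})$ and $F^2=F_k$, with heads $v_1$ and
$v_2$. By minimality and Lem.~\ref{lem:dichotomy}, all subframes of
$F^1$ and $F^2$ are clean. Let $\Omega$ be the set of live states in
$|F^1|\cap|F^2|$.

\medskip\noindent
\emph{Step 1. For $q\in\Omega$ we have $v_1\preceq q$ iff
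$v_2\preceq q$.}

If $\Omega$ is nonempty, neither part is a single node, for otherwise
the other part would be a smaller frame with the same states as $F$.
So the size of $F$ is the sum of the sizes of $F^1$ and $F^2$. The
rest of this step is symmetric in the two parts. Suppose that
$v_2\preceq q$ and $v_1\not\preceq q$. We construct a smaller closed
frame containing $q$.

\emph{Case I: all atoms of $v_2$ are covered by $(|F^1|,v_1)$.} Give
$F^1$ as further branches first the single node $v_2$, and then the
branches of $F^2$. By Lem.~\ref{lem:cover}.1 the result is a frame. It
has the same states as $F$. It is smaller, since $v_2$ has lost its
children.

\emph{Case II: some atom $t$ of $v_2$ is not so covered.} As an atom
of $q\in|F^1|$ it is covered, by Lem.~\ref{lem:cover}.2, and only
(iii) can apply. So the system is weak, $t=(a,z)$,
$(\tau,z)\in T(v_1)$, and $(a,r)\in T(q)$ for some $r\in|F^1|$ with
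$v_1\preceq r$. Moreover $(a,r)\notin T(v_2)$, by the choice of $t$.

Hence $q\neq v_2$, and $q$ occurs in a branch $F'$ of $F^2$. Since
$F^2$ is clean, the head of $F'$ is $\preceq q$. Apply
Lem.~\ref{lem:cover}.2 to the atom $(a,r)$ of $q$, in the truncation
of $F^2$ that ends with $F'$. Clause (ii) has been excluded. Clause
(iii) would give $(\tau,r)\in T(v_2)$, and so, by downward closure,
$v_1\preceq r\preceq v_2\preceq q$. Thus (i) holds. This means that
$r$ occurs in a frame $F''$ which is either $F'$ or the truncation of
$F^2$ before $F'$. In both cases $F''$ is smaller than $F^2$, and its
head $y$ satisfies $y\preceq q$.

The atoms of $y$ are atoms of $q$, and those of $v_1$ are atoms of
$r$. Apply Lem.~\ref{lem:cover}.2 to $q$ in $F^1$, where (ii) is
unavailable, and to $r$ in $F''$. We find in turn:
\begin{itemize}
\item a $\tau$-atom of $y$ has its target in $|F^1|$;
\item a $\tau$-atom of $v_1$ has its target in $|F''|$, or is a
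$\tau$-atom of $y$;
\item any other atom of $y$ has its target in $|F^1|$, or shares it
with a $\tau$-atom of $v_1$;
\item any other atom of $v_1$ has its target in $|F''|$, or shares it
with an atom of $y$.
\end{itemize}
(No $\tick$ occurs, as $F$ is closed.) So all atoms of $y$ and $v_1$
have their targets in $|F^1|\cup|F''|$. Appending $F''$ to $F^1$ as a
last branch therefore gives a closed frame that contains $q$ and is
smaller than $F$.

\medskip\noindent
\emph{Step 2. There are valuations $\rho_1,\rho_2$ that agree outside
$\Omega$, such that $\rho_j$ solves $|F^j|$.}

Lem.~\ref{lem:new} for $F^j$ and $O=Z$ gives expressions $f^j_m$; the
condition on exit sets is vacuous. Put $f^j_m=\rho_Z(m)$ for $m\in Z$.
Let $j'=3-j$, and
\[
G_j=\sum_{\substack{(\alpha,m)\in T(v_j)\\ m\in|F^j|\cup Z}}
\alpha\cdot f^j_m,\qquad
H_j=\sum_{\substack{(\alpha,m)\in T(v_j)\\ m\notin|F^j|\cup Z}}
\alpha\cdot f^{j'}_m .
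\]
As $F$ is closed, these are well defined and account for all atoms of
$v_j$. Put
\[
c_1=(G_1+H_1\cdot G_2^*\cdot H_2)^*\cdot0,\qquad
c_2=G_2^*\cdot H_2\cdot c_1 .
\]
Unfolding gives $c_j=G_j\cdot c_j+H_j\cdot c_{j'}$. Define
$\rho_j(m)$ as $f^j_m\cdot c_j$ on $|F^j|\cup Z$, as
$f^{j'}_m\cdot c_{j'}$ on the rest of $|F|$, and as $0$ elsewhere.
Then $c_j=\rho_j(T(v_j))$, so $\rho_j$ solves $|F^j|$ by
Lem.~\ref{lem:new}. The two valuations can differ only on $\Omega$.

\medskip\noindent
\emph{Step 3. They agree on $\Omega$ as well.}

Put $O=Z\cup\Omega$ and $W=T(v_1)\cup T(v_2)$. We check that $W$ is an
exit set for $O$ in $F^1$. Condition (a) follows from Step~1. For (b),
let $t$ be a maximal atom of $m\in\Omega$ with its target outside $O$.
That target is outside $|F^j|$ for some $j$, so $t\in T(v_j)$ and
$v_j\preceq m$ by Lem.~\ref{lem:cover}.2. By Step~1, $v_1\preceq m$.
As $F^1$ is clean, all its nodes with label $m$ are terminal.

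Both valuations solve $O$. So Lem.~\ref{lem:old} gives
$\rho_j(m)=e_m\cdot\rho_j(W)$ for $m\in\Omega$, with $e_m$ independent
of $j$. Hence
\[
\rho_j(W)=G\cdot\rho_j(W)+H,\qquad\mbox{where}\quad
G=\sum_{(\alpha,m)\in W,\ m\in\Omega}\alpha\cdot e_m
\]
and $H$ is the common value of the other atoms of $W$. If $G$ had a
silent summand $\tau\cdot e_m$, Lem.~\ref{lem:old}.1 would give a
$\tau$-path from $m$ to some $n\in\Omega$ labelling a terminal node.
Then $(\tau,m)\in W\subseteq T(n)$ would close a cycle. So $G$ is
guarded, and $\RSP$ gives $\rho_1(W)=G^*\cdot H=\rho_2(W)$. Hence
$\rho_1$ and $\rho_2$ agree on $\Omega$.

\medskip
Thus $\rho_1$ solves $Z\cup|F|$. Since $c_j=c_j\cdot0$, it settles
this set.
\end{proof}

\begin{theorem}\label{thm:solve}
Let $F$ be a frame whose head $v$ has $T(v)=\{\tick\}$. Then some
valuation solves $|F|$, and any two that do so agree on $|F|$.
\end{theorem}
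\begin{proof}
By Lem.~\ref{lem:cover}.2, all targets of atoms of states in $|F|$ lie
in $|F|$. So we may assume $M=|F|$. Choose $Z$ as in
Propn.~\ref{prop:closed}. By Lem.~\ref{lem:dichotomy} all subframes of
$F$ are clean. Apply Lem.~\ref{lem:new} with $O=Z$. Since
$\rho(T(v))=1$ for every $\rho$, putting $\rho(m)=f_m$ for the live
states solves $|F|$.

For uniqueness take $Z=\emptyset$ instead. By Lem.~\ref{lem:cover}.2,
$\{\tick\}$ is an exit set for $O=|F|$. So Lem.~\ref{lem:old} gives
$\rho(m)=e_m$ for every $\rho$ that solves $|F|$.
\end{proof}

\subsection{Completeness for strong, delay and weak congruence}

Let $\N$ be the discrete system whose states are the convergent
expressions. The atoms of $P$ are the pairs $(\alpha,P')$ with
$P\mv{\alpha}P'$, together with $\tick$ if $P\term$.

\begin{lemma}\label{lem:frame}
Let $F$ be a frame in $\N$, let $Q\in|F|$, and let $P$ be convergent.
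By appending branches, $F$ can be extended to a frame that contains
$P'\cdot Q$ for every derivative $P'$ of $P$.
\end{lemma}
\begin{proof}
By induction on $P$. For $P=1$ there is nothing to do. For
$P=P_1\cdot P_2$ apply the hypothesis to $P_2$ and $Q$, and then to
$P_1$ and $P_2\cdot Q$. If $P$ is $0$, $\alpha$ or $P_1+P_2$, first
treat the summands, if any, and then append the single node
$P\cdot Q$. If $P=P_1^*$, put $R=P\cdot Q$. Apply the hypothesis to
the one-node frame $R$, the state $R$ and the expression $P_1$, and
append the resulting frame to $F$.

The last branch appended has head $P\cdot Q$. An atom of $P\cdot Q$
that stems from a transition of $P$ is covered by (i). Any other atom
is an atom of $Q$, and in that case $P\term$, so $Q\preceq P\cdot Q$.
It is covered as an atom of $Q$ by Lem.~\ref{lem:cover}.2, and hence
also as an atom of $P\cdot Q$.
\end{proof}

We now pass to the quotient. Until Lem.~\ref{lem:transfer}, $\aleph$
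is any of the five congruences. Write $\cl P$ for the
$\bis{\aleph}$-class of a convergent $P$. Let $X(P)$ consist of the
atoms $(\alpha,\cl{P'})$ with $P\wmv{\alpha}P'$, together with $\tick$
if $P\wmv{\tick}0$. Call $P$ \emph{stable} if it has no transition
$P\mv{\tau}P'$ with $\cl{P'}=\cl P$. By following such transitions,
every convergent expression reaches a stable one in its class. The
next facts are standard.

\begin{lemma}\label{lem:stable}
Let $P$ and $Q$ be convergent.
\begin{enumerate}
\item $P\cng{\aleph}Q$ iff $X(P)=X(Q)$.
\item If $Q$ is stable and $\cl P=\cl Q$, then
$(\tau,\cl Q)\notin X(Q)$ and
$X(P)\subseteq X(Q)\cup\{(\tau,\cl Q)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
``If'' in part~1 is immediate, and $(\tau,\cl Q)\notin X(Q)$ follows
from Lem.~\ref{lem:stutter}. For the rest, answer the transitions of a
path $P\wmv{\xi}P'$ one at a time. This yields a path from $Q$ to some
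$Q'\bis{\aleph}P'$. In part~1 it has the form $\wmv{\xi}$, since the
first answer is as in Def.~\ref{def:congruence}. In part~2, if
$\aleph\in\{b,\eta\}$, the first answer has $Q_1=Q$, by stability and
Lem.~\ref{lem:stutter}. So for every $\aleph$ the path has the form
$\wmv{\xi}$ unless it is empty, in which case
$(\xi,\cl{P'})=(\tau,\cl Q)$.
\end{proof}

So we may define $T(m)=X(Q)$ for any stable $Q$ in the class $m$. By
Lem.~\ref{lem:stutter} there is no cycle of $\tau$-edges between
classes. Let $t\sqsubseteq_\aleph(\alpha,n)$ mean that
$t\in X(\alpha\cdot Q)$ for $Q\in n$. Explicitly, $t=(\alpha,n)$; or
$\aleph\in\{\eta,w\}$ and $t=(\alpha,z)$ with $(\tau,z)\in T(n)$; or
$\aleph\in\{d,w\}$, $\alpha=\tau$ and $t\in T(n)$. With
$\tick\sqsubseteq_\aleph\tick$ this is a partial order, and $X(P)$ is
the downward closure of the atoms given by the transitions of $P$. In
particular, for $\aleph=w$ the classes form a weak system. For
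$\aleph\in\{s,d\}$ we regard them as a discrete system.

\begin{lemma}\label{lem:pullback}
Let $F$ be a frame in $\N$ with head $1$. Suppose that
$\rho(m)=\rho(T'(m))$ for the class $m$ of each state in $|F|$, where
$T'(m)\subseteq T(m)$ contains all $\sqsubseteq_\aleph$-maximal atoms
of $T(m)$. If $P,Q\in|F|$ and $P\cng{\aleph}Q$, then $P=Q$ is
provable.
\end{lemma}
\begin{proof}
First, $t\sqsubseteq_\aleph t'$ implies $\rho(t')\geq\rho(t)$, by
induction on $t'=(\alpha,n)$. For if $t\neq t'$, then $t$ lies below
an atom $t''$, strictly below $t'$, of one of two kinds. Either
$\aleph\in\{\eta,w\}$ and $t''=(\alpha,z)$ with $(\tau,z)$ maximal in
$T(n)$; or $\aleph\in\{d,w\}$, $\alpha=\tau$ and $t''$ is maximal in
$T(n)$. Then T3 or T2, respectively, gives $\rho(t')\geq\rho(t'')$.

For $R\in|F|$ put
\[
\sigma(R)=\sum_{R\mv{\alpha}R'}\alpha\cdot\rho(\cl{R'})+[R\term].
\]
If $R$ is stable, its transitions give atoms of $T(\cl R)$, among them
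all maximal ones, so $\sigma(R)=\rho(\cl R)$. Otherwise
$\sigma(R)=\tau\cdot\rho(\cl R)+y$ with $\rho(\cl R)\geq y$, by
Lem.~\ref{lem:stable}.2. In both cases
$\alpha\cdot\sigma(R)=\alpha\cdot\rho(\cl R)$, in the second by B.
Hence $\sigma$ solves $|F|$ in $\N$. By (\ref{eq:expand}) so does the
identity, and Thm.~\ref{thm:solve} gives $R=\sigma(R)$.

Finally $X(P)=X(Q)$. So each atom summed in $\sigma(P)$ lies below one
summed in $\sigma(Q)$, and conversely. Hence $\sigma(P)=\sigma(Q)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\aleph\in\{s,d,w\}$. Replacing each label of a frame in $\N$ by
its class gives a frame in the system of classes.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:monotone}
X(V)\subseteq X(P)\quad\mbox{implies}\quad\cl V\preceq\cl P .
\end{equation}
This is trivial for $s$. For $d$ and $w$, the expression $V$ reaches a
stable member of its class by $\tau$-steps, so
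\[
T(\cl V)\subseteq X(V)\subseteq X(P)\subseteq
T(\cl P)\cup\{(\tau,\cl P)\}=X(\tau\cdot P).
\]
If $(\tau,\cl P)\in T(\cl V)$, downward closure gives
$T(\cl V)=X(\tau\cdot P)$. Then $\cl V=\cl P$ by
Lem.~\ref{lem:stable}.1, contradicting Lem.~\ref{lem:stable}.2. This
proves (\ref{eq:monotone}).

Now consider a subframe with head $V$, and one of its branches, with
head $U$. Let $D$ be the set of labels of the truncation that ends
with this branch, and $\cl D$ the set of their classes. Let
$t\in T(\cl U)\subseteq X(U)$ have no target in $\cl D$. Take a path
$U\wmv{\xi}U'$ that witnesses $t$, and its first transition that has
label $\tick$ or ends outside $D$. That transition starts at some
$P\in D$. By Lem.~\ref{lem:cover}.2 it is also a transition of $V$,
and $V\preceq P$ in $\N$. Hence $X(V)\subseteq X(P)$.

Suppose that only $\tau$-steps precede $P$ on the path. Then
$t\in X(V)$, and $X(V)\subseteq X(P)\subseteq X(U)$. As $\cl V$ is not
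the target of $t$, we get $t\in T(\cl V)$. By (\ref{eq:monotone}),
$\cl V\preceq\cl U$. This is clause (ii).

Otherwise $\aleph=w$, $t=(a,z)$, and $P$ comes after the $a$-step.
Then $(a,\cl P)\in T(\cl U)$ and $(\tau,z)\in X(V)$. As $z\neq\cl V$,
we get $(\tau,z)\in T(\cl V)$. By (\ref{eq:monotone}),
$\cl V\preceq\cl P$. This is clause (iii).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\aleph\in\{s,d,w\}$, and let $P$ and $Q$ be regular expressions.
Then $P\cng{\aleph}Q$ iff $\E_\aleph\vdash P=Q$.
\end{theorem}
\begin{proof}
Soundness is Propn.~\ref{prop:sound}. Let $P\cng{\aleph}Q$. By
Lem.~\ref{lem:convergent} and soundness we may assume that both are
convergent. Starting from the one-node frame $1$, Lem.~\ref{lem:frame}
gives a frame $F$ with head $1$ that contains $P$ and $Q$. By
Lem.~\ref{lem:transfer} its classes form a frame with head $\cl 1$,
and $T(\cl 1)=\{\tick\}$. Thm.~\ref{thm:solve} gives a valuation that
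solves these classes. Now apply Lem.~\ref{lem:pullback} with $T'=T$.
\end{proof}

\section{The Binary Kleene Star}\label{sec:binary}

In a $1$-free loop the body can end only at the head. This allows us
to discard all redundant transitions instead of adding them, so that
every congruence leads to a discrete system. In this section
\emph{all systems are discrete and $\preceq$ is equality}. The states
of $\N$ are now $1$ and the convergent $1$-free expressions. In every
system below, a state that has the atom $\tick$ has no other atom.

\begin{lemma}\label{lem:free}
For such systems, Thm.~\ref{thm:solve} holds with provability in
$\B_\aleph$. The solution takes the value $1$ at the head and $1$-free
values at the other states.
\end{lemma}
\begin{proof}
For discrete systems, the proof of Thm.~\ref{thm:solve} uses only that
$\preceq$ is a preorder implying inclusion of atoms. It uses neither
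the $\tau$-laws nor S2, nor the property $f_m\geq1$.

Allow $1$ as a formal unit of products. Stars occur only in the form
$G^*\cdot H$, and are unfolded by S3. The expressions $G$ and $H$ are
$1$-free, except for the summand $[v\preceq u]$ in
Lems.~\ref{lem:old} and~\ref{lem:new}. This summand is now nonzero
only if $u=v$. In that case the value to be expressed, $c'$ in
Lem.~\ref{lem:old} and $\rho(T(u))$ in Lem.~\ref{lem:new}, equals $c$,
and we write $1$ in place of $G^*\cdot H$. By Lem.~\ref{lem:cover}.2
the head is the only state with the atom $\tick$, and its equation
reads $\rho(v)=1$. Every other equation in the proof is $1$-free, and
is derived by A1--7, S3, S4 and $\RSP$.
\end{proof}

\begin{theorem}\label{thm:binary}
Let $\aleph\in\{s,b,\eta,d,w\}$, and let $P$ and $Q$ be $1$-free. Then
$P\cng{\aleph}Q$ iff $\B_\aleph\vdash P=Q$.
\end{theorem}
\begin{proof}
Soundness is Propn.~\ref{prop:sound}. For completeness we follow the
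proof of Thm.~\ref{thm:main}. Note that (\ref{eq:expand}) holds in
$\B_\aleph$.

\emph{Convergence.} For $\aleph=s$ there is nothing to do. Otherwise
let $S$ be convergent. There is a guarded convergent $G$ with
$w\cdot((S+y)^*z)=w\cdot((G+y)^*z)$ for all $w,y,z$. This follows by
induction on the length of the longest $\tau$-path from $S$: expand
$S$, remove a summand $\tau$ by L3, and replace any other silent
summand $\tau\cdot S'$ by $S'$, using L4. Then S3 gives
$S^*z=S\cdot(G^*z)+z$. By structural induction we may therefore assume
that $P$ and $Q$ are convergent.

\emph{A frame.} Lem.~\ref{lem:frame} holds for $1$-free expressions.
For $P_1^*P_2$, first treat $P_2$, and then append the frame with head
$(P_1^*P_2)\cdot Q$ that is built for $P_1$. As a $1$-free expression
does not satisfy $\term$, all atoms of the new heads are covered by
(i). So there is a frame $F$ with head $1$ containing both
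expressions.

\emph{The quotient.} Let $T'(m)$ be the set of
$\sqsubseteq_\aleph$-maximal atoms of $T(m)$, and consider the
discrete system of classes with atoms $T'(m)$. Each of these atoms is
given by a transition of every stable member of $m$. In particular,
only $\cl 1$ has the atom $\tick$.

We claim that the classes of $F$ form a frame in this system. Take
$V$, $U$ and $D$ as in Lem.~\ref{lem:transfer}. By
Lem.~\ref{lem:cover}.2, all atoms of a member of $D\setminus\{V\}$
have targets in $D$. Follow $\tau$-steps within $\cl U$ from $U$ to a
stable expression. If this path meets $V$, then $\cl U=\cl V$, and
(ii) covers all atoms. If not, it ends in $D\setminus\{V\}$, and (i)
covers all atoms.

\emph{Conclusion.} Lem.~\ref{lem:free} gives a valuation with
$\rho(m)=\rho(T'(m))$ for all these classes. The proof of
Lem.~\ref{lem:pullback} now goes through in $\B_\aleph$. Its first
claim is needed only for $t\neq\tick$. The value $\rho(\cl 1)=1$
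enters in two places. One is an instance of T3 with $y=1$, which
follows from the instance $y=\tau$ and T1. The other is an unstable
$R$ in the class $\cl 1$. There $\sigma(R)=\tau$, and T1 takes the
place of B.
\end{proof}

\section{Branching Congruence and Termination}\label{sec:open}

Thms.~\ref{thm:main} and~\ref{thm:binary} leave open branching and
$\eta$-congruence over all regular expressions. Both completeness
proofs start by removing $\tau$-cycles, so that $\RSP$ becomes
applicable. In the remaining cases no choice of axioms can achieve
this.

\begin{proposition}
Let $a\neq b$. No convergent expression is $\eta$-bisimilar, and hence
none is branching bisimilar, to
$P=(\tau\cdot(1+a\cdot(1+b)))^*$.
\end{proposition}
\begin{proof}
The derivatives of $P$ fall into two classes, those of $P$ and of
$P'=(1+b)\cdot P$. Suppose that $Q\bis{\eta}P$ with $Q$ convergent.
Let $S$ be a strongly connected set of derivatives of $Q$ that is
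closed under transitions with labels in $A_\tau$. It contains stable
members of both classes, and these satisfy $\term$. The action
transitions of a stable member of $\cl P$ all have label $a$, and
those of a stable member of $\cl{P'}$ have label $b$ or $\tau$.

Let $F$ be a smallest frame with $S\subseteq|F|$ in the system $\N$ of
Section~\ref{sec:completeness}; one exists by Lem.~\ref{lem:frame}.
Suppose that its head $v$ had no action transition. By
Lem.~\ref{lem:cover}.2 each truncation of $F$ would then contain all
of $S$ or none of it. So $S$ would lie in the last branch, contrary to
minimality. Thus $v$ has an atom $(\alpha,R)$. The atom $\tick$ can
only be covered by (ii), so every member of $S$ that satisfies $\term$
has the atom $(\alpha,R)$. But the two stable members have no action
in common.
\end{proof}

We do not know whether $\RSP$ and finitely many axiom schemes suffice
for these two congruences in the presence of $1$, or whether a further
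rule for $\tau$-cycles is needed.

\begin{thebibliography}{99}\small

\bibitem{AFGI96} L. Aceto, W. Fokkink, R. van Glabbeek and
A. Ing\'olfsd\'ottir. Axiomatizing prefix iteration with silent steps.
\emph{Information and Computation} 127:26--40, 1996.

\bibitem{BBK87} J. Baeten, J. Bergstra and J.W. Klop. On the
consistency of Koomen's fair abstraction rule. \emph{Theoretical
Computer Science} 51:129--176, 1987.

\bibitem{BBP94} J. Bergstra, I. Bethke and A. Ponse. Process algebra
with iteration and nesting. \emph{The Computer Journal} 37:243--258,
1994.

\bibitem{BFP01} J. Bergstra, W. Fokkink and A. Ponse. Process algebra
with recursive operations. In \emph{Handbook of Process Algebra},
Chapter~5. Elsevier, 2001.

\bibitem{BK88} J. Bergstra and J.W. Klop. A complete inference system
for regular processes with silent moves. In \emph{Logic Colloquium
'86}. North-Holland, 1988.

\bibitem{BW98} A. Br\"uggemann-Klein and D. Wood. One-unambiguous
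regular languages. \emph{Information and Computation} 142:182--206,
1998.

\bibitem{Fok94} W. Fokkink. A complete equational axiomatization for
prefix iteration. \emph{Information Processing Letters} 52:333--337,
1994.

\bibitem{FG17} W. Fokkink and R. van Glabbeek. Divide and congruence
II: From decomposition of modal formulas to preservation of delay and
weak bisimilarity. \emph{Information and Computation} 257, 2017.
arXiv:1604.07530.

\bibitem{FGW12} W. Fokkink, R. van Glabbeek and P. de Wind. Divide and
congruence: From decomposition of modal formulas to preservation of
branching and $\eta$-bisimilarity. \emph{Information and Computation}
214:59--85, 2012.

\bibitem{FZ94} W. Fokkink and H. Zantema. Basic process algebra with
iteration: Completeness of its equational axioms. \emph{The Computer
Journal} 37:259--267, 1994.

\bibitem{vG93} R. van Glabbeek. A complete axiomatization for
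branching bisimulation congruence of finite-state behaviours. In
\emph{Proc.\ MFCS '93}, LNCS 711, 1993.

\bibitem{vG97} R. van Glabbeek. Axiomatizing flat iteration. In
\emph{Proc.\ CONCUR '97}, LNCS 1243, 1997. arXiv:cs/9810008.

\bibitem{GW96} R. van Glabbeek and W.P. Weijland. Branching time and
abstraction in bisimulation semantics. \emph{Journal of the ACM}
43:555--600, 1996.

\bibitem{Gra22} C. Grabmayer. Milner's proof system for regular
expressions modulo bisimilarity is complete. In \emph{Proc.\ LICS
2022}. arXiv:2209.12188.

\bibitem{GF20} C. Grabmayer and W. Fokkink. A complete proof system
for 1-free regular expressions modulo bisimilarity. In \emph{Proc.\
LICS 2020}. arXiv:2004.12740.

\bibitem{vH21} A. van Hulst. A complete axiom system for 1-free Kleene
star expressions under bisimilarity: An elementary proof.
arXiv:2111.11144, 2021.

\bibitem{KS25} T. Kapp\'e and T. Schmid. A general completeness
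theorem for skip-free star algebras. arXiv:2501.15325, 2025.

\bibitem{Mil84} R. Milner. A complete inference system for a class of
regular behaviours. \emph{Journal of Computer and System Sciences}
28:439--466, 1984.

\bibitem{Mil89} R. Milner. A complete axiomatisation for observational
congruence of finite-state behaviours. \emph{Information and
Computation} 81:227--247, 1989.

\bibitem{Sal66} A. Salomaa. Two complete axiom systems for the algebra
of regular events. \emph{Journal of the ACM} 13:158--169, 1966.

\bibitem{SRS21} T. Schmid, J. Rot and A. Silva. On star expressions
and coalgebraic completeness theorems. In \emph{Proc.\ MFPS 2021}.
arXiv:2106.08074.

\bibitem{Sew94} P. Sewell. Bisimulation is not finitely (first-order)
equationally axiomatisable. In \emph{Proc.\ LICS 1994}, pp.~62--70.

\bibitem{ZL23} Y. Zhang and X. Liu. Image reflection on process
graphs: A novel approach for the completeness of an axiomatization of
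1-free regular expressions modulo bisimilarity. arXiv:2311.01222,
2023.

\end{thebibliography}
\end{document}
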